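\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{The classification of bimodal provability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{cl}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CS}{\mathbf{CS}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\BB}{\blacksquare}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}

\begin{document}

\maketitle

\begin{abstract}
The classification problem for bimodal provability logics asks which modal logics describe the provability predicates of a pair of recursively enumerable arithmetical theories.
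We answer it in terms of one inference rule, the Rosser rule, which allows self-referential witness comparisons to be used in a derivation and then discarded.
Firstly, we prove that the provability logics of pairs of theories, relative to arbitrary metatheories, are exactly the extensions of the Carlson--Smory\'nski logic $\CS$ that are closed under this rule.
A single pair of presentations of Peano arithmetic yields all of them.
Secondly, we prove that a recursively enumerable logic is the joint provability logic of two consistent theories if and only if it is a consistent normal extension of $\CS$ closed under the rule.
Both results hold for any finite number of theories.
Finally, we show that it is undecidable whether a finitely axiomatized logic is a joint provability logic, and that some joint provability logics are not recursively enumerable.
\end{abstract}

\section{Introduction}

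Provability logic describes formalized provability by means of modal logic.
Solovay~\cite{Sol76} proved that the principles which Peano arithmetic $\PA$ can verify about its own provability predicate are those of the logic $\GL$.
One may vary both the theory $T$ whose provability is described and the metatheory $W$ in which the principles are verified.
The resulting logics $\PL_T(W)$ were studied by Artemov, Visser, and Japaridze, and Beklemishev~\cite{Bek90} completed their classification: they form four explicit families.

For two recursively enumerable (r.e.) theories $T_0$ and $T_1$, the language has two boxes, and the logic depends on how the theories are related.
The \textit{joint provability logic} of the pair consists of the principles verified by both theories.
Smory\'nski~\cite{Smo85} identified the least such logic, now called $\CS$.
Carlson~\cite{Car86} and Montagna~\cite{Mon87} obtained the logic of pairs in which one theory proves local reflection for the other.
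Visser~\cite{Vis95} developed the model theory of these systems, and Beklemishev~\cite{Bek94,Bek96} determined the logics of several further kinds of pairs, including many pairs of fragments of arithmetic.
Recent work provides sequent calculi and interpolation theorems for the main examples~\cite{SMS26}, and a new method of proving their arithmetical completeness~\cite{BSM26}.

All these results concern particular logics.
The general question of \emph{which} bimodal logics are provability logics is the classification problem for bimodal provability logics.
It is a long-standing open problem of the subject (see~\cite{Bek94} and the surveys~\cite{AB05,BV06}).

We were led to this problem by Iwata, Kurahashi, and Okawa~\cite{IKO22}.
They embedded the weak interpretability logic $\IL^-(\mathbf{P})$ into bimodal logic and proved it complete for pairs of provability predicates based on $\Sigma_2$ numerations.
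They also observed that further principles become valid once a predicate is required to be $\Sigma_1$.
For ordinary $\Sigma_1$ predicates there is indeed much less freedom, since they are subject to Rosser's theorem and to all its self-referential variants.
The main result of the present paper is that, beyond $\CS$, \emph{this is the only constraint}.

In Section~\ref{Sec_Pre}, we define the \textit{Rosser rule}.
It is a finitary rule of the modal language itself.
It says that a formula is a theorem whenever it follows from the existence of sentences which compare the witnesses of finitely many provability statements, possibly statements about these very sentences.
We call a logic closed under the rule a \textit{Rosser logic}, and we check that every provability logic is one.

In Section~\ref{Sec_Game}, we associate a finite game with each formula.
One player adds axioms to the theories, and the other announces their theorems.
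We prove that a winning strategy for the second player can be converted into a derivation by the Rosser rule.

In Section~\ref{Sec_AC}, we use winning strategies for the first player to construct theories, and we prove the two classification theorems.
The logics $\PL_{T_0,T_1}(W)$ are exactly the Rosser logics (Theorem~\ref{Class1}).
An r.e.\ logic is the joint provability logic of two consistent theories exactly when it is a consistent normal Rosser logic (Theorem~\ref{Class2} and Corollary~\ref{Joint}).
The difficulty here is that the given logic must be valid under \emph{all} arithmetical interpretations, including those which refer to our construction, whereas Solovay's method controls just one interpretation.
We put all the required sentences into the theories as axioms, and we use the game to show that no unwanted principle follows from them.

In Section~\ref{Sec_Comp}, we show that our criterion cannot be replaced by a decidable one, even for finitely axiomatized logics.
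We also give a pair of sound theories whose joint provability logic is $\Pi_2$-complete.

Several ingredients come from earlier work.
The axioms for witness comparison are adapted from Guaspari and Solovay~\cite{GS79}, and the shape of our rule is that of Smory\'nski's diagonalization rule~\cite{Smo85}.
De Jongh, Jumelet, and Montagna~\cite{JJM91} showed that Solovay's construction can be carried out with witness comparisons.
A procedure that changes its behavior on finding a proof, which in fact never appears, is a familiar device~\cite{Sol76,GS79,Kur18}.
Shavrukov~\cite{Sha93} characterized the r.e.\ modal theories realized by a single interpretation in one theory.
Becker and Sierra Miranda~\cite{BSM26} replace Kripke models in Solovay's proof by strategies in a proof search game.
Our game is of a different kind, in that one of its players stands for arithmetic itself.

\section{Provability logics of several theories and the Rosser rule}\label{Sec_Pre}

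In this section, we fix our terminology, introduce the Rosser rule, and prove its arithmetical soundness.
Throughout, $n \geq 1$ is the number of theories and $i, j$ range over $\{0, \ldots, n-1\}$.
The classical problem is the case $n = 2$.

Modal formulas are built from propositional variables and $\bot$ by Boolean connectives and the operators $\Box_i$.
We write $\Diamond_i$ for $\neg \Box_i \neg$, and we put
\[
	\BB A :\equiv \bigwedge_{i} \Box_i A, \qquad \boxdot A :\equiv A \land \BB A.
\]
The system $\CS_n$ has the following axioms:
\begin{itemize}
	\item all tautologies;
	\item $\Box_i(A \to B) \to (\Box_i A \to \Box_i B)$;
	\item $\Box_i(\Box_i A \to A) \to \Box_i A$;
	\item $\Box_i A \to \Box_j \Box_i A$.
\end{itemize}
Its rules are Modus Ponens and $A / \Box_i A$.
Thus $\CS_1$ is $\GL$ and $\CS_2$ is $\CS$.
By a \textit{logic} we mean a set of formulas that contains the theorems of $\CS_n$ and is closed under Modus Ponens and substitution.
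A logic is \textit{normal} if it is also closed under $A / \BB A$.
The least normal logic containing $L$ and $\Gamma$ is denoted by $L \oplus \Gamma$.

\begin{lem}\label{Lob}
$\CS_n$ proves $\BB A \to \BB \BB A$ and $\BB(\BB A \to A) \to \BB A$.
\end{lem}
\begin{proof}
The first formula follows from the last axiom.
For the second, we use induction on $n$.
Let $n \geq 2$, write $\triangle A$ for $\bigwedge_{i > 0} \Box_i A$, and let $H$ be $\BB(\BB A \to A)$.
Since $\triangle A$ implies $\Box_0 \triangle A$, the formula $H \land \triangle A$ implies $\Box_0(\Box_0 A \to A)$.
Hence $H$ implies $\triangle A \to \Box_0 A$.
Since $H$ implies $\triangle H$, it implies $\triangle(\triangle A \to \Box_0 A)$, and therefore $\triangle(\triangle A \to A)$.
By the induction hypothesis, $H$ implies $\triangle A$, and then also $\Box_0 A$.
\end{proof}

Let $\EA$ be elementary arithmetic.
A \textit{theory} is an extension of $\EA$ in the language of arithmetic, given together with an elementary formula defining its axioms, such that $\EA$ verifies that the theory contains $\EA$.
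By Craig's trick, every r.e.\ extension of $\EA$ has such a presentation.
A theory $T$ has the usual elementary proof predicate $\Prf_T(x, y)$ and the $\Sigma_1$ provability predicate $\PR_T(x) \equiv \exists y\, \Prf_T(x, y)$.
A \textit{metatheory} is any deductively closed set of arithmetical sentences containing $\EA$; it need not be r.e.

An \textit{arithmetical interpretation} is a mapping $f$ from propositional variables to arithmetical sentences.
Given a tuple $\vec T = (T_0, \ldots, T_{n-1})$ of theories, $f$ extends to a mapping $f_{\vec T}$ on all formulas that commutes with the Boolean connectives and sends $\Box_i A$ to $\PR_{T_i}(\gn{f_{\vec T}(A)})$.

\begin{defn}
The \textit{provability logic of $\vec T$ relative to} a metatheory $W$ is
\[
	\PL_{\vec T}(W) := \{A \mid W \vdash f_{\vec T}(A) \text{ for every arithmetical interpretation } f\}.
\]
The \textit{joint provability logic} of $\vec T$ is $\PL_{\vec T} := \bigcap_i \PL_{\vec T}(T_i)$.
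\end{defn}

Note that $\PL_{\vec T} = \PL_{\vec T}(W)$ when $W$ is the set of common theorems of the $T_i$.
The derivability conditions, L\"ob's theorem, and provable $\Sigma_1$-completeness give the following.

\begin{fact}[cf.~\cite{AB05,Smo85}]\label{Sound}
Every $\PL_{\vec T}(W)$ is a logic.
If $A \in \PL_{\vec T}(T_i)$, then $\Box_i A \in \PL_{\vec T}(W)$.
In particular, $\PL_{\vec T}$ is normal.
\end{fact}

In the next definition, the intended reading of $r_{kl}$ is ``$E_k$ has a witness, and $E_l$ has no earlier one''.

\begin{defn}[The Rosser rule]\label{Def:Rosser}
Let $r_{kl}$ $(1 \leq k, l \leq m)$ be distinct propositional variables.
Let $E_1, \ldots, E_m$ be formulas, each of the form $\Box_i A$ for some $i$ and $A$.
They may contain the variables $r_{kl}$ as well as other variables.
The \textit{Rosser formula} for $E_1, \ldots, E_m$ is the conjunction $\rho$ of all formulas of the following forms:
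\begin{description}
	\item [R1] $r_{kk} \leftrightarrow E_k$;
	\item [R2] $r_{kl} \to r_{kk}$;
	\item [R3] $r_{kk} \to r_{kl} \lor r_{lk}$;
	\item [R4] $\neg (r_{kl} \land r_{lk})$, for $k \neq l$;
	\item [R5] $r_{hk} \land r_{kl} \to r_{hl}$;
	\item [R6] $r_{kl} \to \BB r_{kl}$.
\end{description}
The \textit{Rosser rule} is
\[
	\dfrac{\boxdot \rho \to B}{B},
\]
where $\rho$ is a Rosser formula and none of its variables $r_{kl}$ occurs in $B$.
A \textit{Rosser logic} is a logic closed under this rule.
\end{defn}

For example, let $E_1$ be $\Box_0 \neg r_{12}$ and let $E_2$ be $\Box_0 r_{12}$.
Under $\boxdot \rho$, the formula $E_1 \lor E_2$ implies $r_{12} \lor r_{21}$, and each of these two variables implies $\Box_0 \bot$.
Hence a Rosser logic containing $\Box_0 p \lor \Box_0 \neg p$ contains $\Box_0 \bot$.
This is Rosser's theorem.

\begin{prop}\label{RSound}\leavevmode
\begin{enumerate}
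	\item For any $\vec T$, $f$, and Rosser formula $\rho$, there is an interpretation $f'$, differing from $f$ only on the variables $r_{kl}$, such that $\EA \vdash f'_{\vec T}(\boxdot \rho)$.
	\item Every $\PL_{\vec T}(W)$ is a Rosser logic.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $E_k$ be $\Box_{i_k} A_k$.
By the simultaneous Fixed Point Lemma, we can choose the sentences $f'(r_{kl})$ so that
\[
	\EA \vdash f'(r_{kl}) \leftrightarrow \exists y \bigl(w_k(y) \land \forall z \leq y\, (w_l(z) \to z = y \land k \leq l)\bigr),
\]
where $w_k(y)$ is $\Prf_{T_{i_k}}(\gn{f'_{\vec T}(A_k)}, y)$.
The right-hand side says that $E_k$ has a witness $y$ such that $(y, k)$ is lexicographically at most $(z, l)$ for every witness $z$ of $E_l$.
Then \textbf{R1}--\textbf{R5} follow in $\EA$ from the least number principle for elementary formulas, and \textbf{R6} follows from provable $\Sigma_1$-completeness.
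So $\EA$ proves $f'_{\vec T}(\rho)$, and hence also $f'_{\vec T}(\BB \rho)$.

2. If $\boxdot \rho \to B \in \PL_{\vec T}(W)$ and $f'$ is obtained from $f$ as above, then $W$ proves $f'_{\vec T}(B)$, which is $f_{\vec T}(B)$.
\end{proof}

\section{A finite game}\label{Sec_Game}

This section is purely modal and has two subsections.
The first defines the game, and the second turns one player's winning strategies into derivations.

\subsection{The rules of the game}

We divide the propositional variables into two infinite lists $p_0, p_1, \ldots$ and $q_0, q_1, \ldots$.
A \textit{$p$-formula} contains variables from the first list only, and \textit{$q$-formulas} are defined likewise.
Later, the $p$-variables will denote sentences under our control, while the $q$-variables will denote arbitrary sentences.

Let $C$ be a formula and let $\vec H = (H_0, \ldots, H_{n-1})$ be a tuple of formulas.
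Let $\Phi$ be the finite set of those subformulas of $C, H_0, \ldots, H_{n-1}$ that are variables or begin with some $\Box_i$.
A \textit{type} is a function $\tau : \Phi \to \{0, 1\}$.
Every subformula $A$ of $C$ or of some $H_i$ is a Boolean combination of elements of $\Phi$, so $\tau \models A$ has the obvious meaning.
Let $\widehat\tau$ be the conjunction of the elements of $\Phi$ with value $1$ and the negations of those with value $0$.
We use the same notation for truth assignments to finitely many variables.
For each such subformula $A$, we have the tautology
\begin{equation}\label{taut}
	A \leftrightarrow \bigwedge_{\sigma \not\models A} \neg \widehat\sigma,
\end{equation}
where $\sigma$ ranges over types.
An \textit{event} is a pair $(i, \tau)$, to be thought of as ``$T_i$ refutes $\widehat\tau$''.

\begin{defn}[The game $G(C, \vec H)$]
There are two players, \textit{Builder} and \textit{Prover}.
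A \textit{position} is a pair $(X, Y)$ of disjoint sets of events.
Events outside $X \cup Y$ are \textit{open}.
Initially $Y$ is empty and $X$ is
\[
	X_0 := \{(i, \tau) \mid \tau \not\models H_i\}.
\]
Each round is played as follows.
\begin{enumerate}
	\item Prover adds to $Y$ a set of open events, possibly empty.
	\item Builder either adds one open event to $X$, and a new round begins, or \textit{stops}.
\end{enumerate}
On stopping, Builder chooses a truth assignment $\alpha$ to the $p$-variables in $\Phi$.
Then Prover chooses a truth assignment $\beta$ to the $q$-variables in $\Phi$.
The \textit{outcome} is the type $\tau$ that extends $\alpha$ and $\beta$ and satisfies, for each $\Box_i A \in \Phi$,
\[
	\tau(\Box_i A) = 1 \iff (i, \sigma) \in X \cup Y \text{ for every type } \sigma \not\models A.
\]
Builder wins if $\tau \not\models C$, or if $(i, \tau) \in Y$ for some $i$.
Otherwise Prover wins.
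We write $G(C)$ when every $H_i$ is $\top$.
\end{defn}

Builder's moves represent new axioms, and Prover's moves represent theorems deduced from them.
Builder wins by falsifying $C$ or by showing that Prover has refuted the actual outcome.
The game is finite.
Hence exactly one player has a winning strategy, and the winner and a winning strategy can be computed from $C$ and $\vec H$.
We say that this player \textit{wins} the game.

\subsection{From strategies to derivations}

\begin{thm}\label{Deriv}
Suppose that Prover wins $G(C, \vec H)$.
Then there are a Rosser formula $\rho$, whose variables $r_{kl}$ do not occur in $C$ or $\vec H$, and a substitution $\theta$ changing only $q$-variables, such that
\[
	\CS_n \vdash \boxdot \rho \land \bigwedge_i \Box_i \theta(H_i) \to \theta(C).
\]
\end{thm}
\begin{proof}
We use the events as the indices of the Rosser formula, and we take fresh variables $r_{ee'}$ for all events $e, e'$.
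Let $u, v$ range over the finitely many sequences of events without repetitions.
For $u = (e_1, \ldots, e_m)$, put
\[
	R_u :\equiv \bigwedge_{a = 1}^{m}\ \bigwedge_{e \notin \{e_1, \ldots, e_{a-1}\}} r_{e_a e},
	\qquad
	F_u :\equiv R_u \land \bigwedge_{e \notin u} \neg r_{ee}.
\]
Consider a truth assignment satisfying \textbf{R2}--\textbf{R5}.
The events $e$ with $r_{ee}$ true are linearly ordered by $r$, and they precede all other events.
Let $u$ list them in increasing order.
Then $R_v$ is true exactly when $v$ is an initial segment of $u$, and $F_v$ is true exactly when $v = u$.

Fix a winning strategy for Prover.
To each $u$ we assign a position $(X_u, Y_u)$, with Builder to move, in a play following this strategy.
The empty sequence gets the position after Prover's first move.
Suppose that $u$ is extended by $e$.
If $e \in X_u \cup Y_u$, the position is unchanged.
Otherwise Builder adds $e$ and Prover replies according to the strategy.
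Regarding $u$ as a set, we have
\begin{equation}\label{pos}
	u \subseteq X_u \cup Y_u, \qquad X_u \subseteq X_0 \cup u,
\end{equation}
and $Y_v \subseteq Y_u$ whenever $v$ is an initial segment of $u$.

Let $\beta_{u, \alpha}$ be Prover's reply when Builder stops at $(X_u, Y_u)$ with $\alpha$, and let $\tau_{u, \alpha}$ be the outcome.
Since Prover wins,
\begin{equation}\label{win}
	\tau_{u, \alpha} \models C, \qquad (i, \tau_{u, \alpha}) \notin Y_u \ \text{ for all } i.
\end{equation}
For each $q$-variable $q \in \Phi$, and then for each event $(i, \tau)$, define
\[
	\theta(q) :\equiv \bigvee \{F_u \land \widehat\alpha \mid \beta_{u, \alpha}(q) = 1\},
	\qquad
	E_{(i, \tau)} :\equiv \Box_i \neg \theta(\widehat\tau).
\]
The substitution $\theta$ fixes all other variables.
Let $\rho$ be the Rosser formula for the $E_e$, and put
\[
	J :\equiv \bigwedge_i \Box_i \theta(H_i),
	\qquad
	K :\equiv \bigwedge_u \bigwedge_{e \in Y_u} (R_u \to E_e).
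\]
The formula $K$ says that the theorems announced by Prover really are theorems.

\begin{cl}
$\CS_n \vdash \rho \land J \land K \land F_u \land \widehat\alpha \to \theta(\widehat{\tau_{u, \alpha}})$.
\end{cl}
\begin{proof}
Assume the antecedent.
By \textbf{R1}, $E_e$ holds exactly for $e \in u$.
By $J$, it holds for every $e \in X_0$.
By $K$ and $R_u$, it holds for every $e \in Y_u$.
So (\ref{pos}) gives $u = X_u \cup Y_u$.
For $\Box_i A \in \Phi$, the tautology (\ref{taut}) yields
\[
	\CS_n \vdash \theta(\Box_i A) \leftrightarrow \bigwedge_{\sigma \not\models A} E_{(i, \sigma)}.
\]
Hence $\theta(\Box_i A)$ has the truth value $\tau_{u, \alpha}(\Box_i A)$.
The $p$-variables have the values given by $\alpha$.
The formulas $F_v \land \widehat{\alpha'}$ are pairwise incompatible under $\rho$, so each $\theta(q)$ has the value $\beta_{u, \alpha}(q)$.
\end{proof}

Under $\rho$, some $F_u \land \widehat\alpha$ holds, and if $R_v$ holds as well, then $Y_v \subseteq Y_u$.
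Distinct types are incompatible.
Therefore the claim and (\ref{win}) show that $\CS_n$ proves
\begin{align}
	& \rho \land J \land K \to \theta(C), \label{goal} \\
	& \rho \land J \land K \land R_v \to \neg \theta(\widehat\tau), \quad \text{whenever } (i, \tau) \in Y_v. \label{avoid}
\end{align}

It remains to remove the assumption $K$.
Let $N$ be $\boxdot \rho \land J$, so that $\CS_n \vdash N \to \BB N$.
Applying $\Box_i$ to (\ref{avoid}), we obtain
\[
	\CS_n \vdash N \land \BB K \land \BB R_v \to E_{(i, \tau)}, \quad \text{whenever } (i, \tau) \in Y_v.
\]
By \textbf{R6}, $\rho \land R_v$ implies $\BB R_v$.
Hence $\CS_n \vdash N \to (\BB K \to K)$, and so $\CS_n \vdash N \to \BB(\BB K \to K)$.
By Lemma~\ref{Lob}, $N$ implies $\BB K$, and thus $K$.
Now (\ref{goal}) gives $\CS_n \vdash N \to \theta(C)$.
\end{proof}

\begin{cor}\label{Closure}
Let $L$ be a Rosser logic containing $A$ and each $\Box_i H_i$, and let $B$ be a $p$-formula.
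If Prover wins $G(A \to B, \vec H)$, then $B \in L$.
\end{cor}
\begin{proof}
Take $\rho$ and $\theta$ from Theorem~\ref{Deriv}.
The formulas $\theta(A)$ and $\Box_i \theta(H_i)$ are in $L$, and $\theta(B)$ is $B$.
Hence $\boxdot \rho \to B \in L$, and the Rosser rule applies.
\end{proof}

\section{Arithmetical completeness and the classification}\label{Sec_AC}

In this section, we first construct theories from Builder's strategies and then derive the classification theorems.
Throughout, $V$ is a fixed $\Sigma_1$-sound theory, for instance $\EA$ or $\PA$.

\subsection{Construction of the theories}

Let $\Lambda_0, \ldots, \Lambda_{n-1}$ be r.e.\ sets of formulas, with fixed enumerations.
Let $H_i^s$ be the conjunction of the $q$-formulas that appear in $\Lambda_i$ within $s$ steps, and let $\vec H^s := (H_0^s, \ldots, H_{n-1}^s)$.
The empty conjunction is $\top$.

\begin{thm}\label{Constr}
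There are theories $\vec T$, each containing $V$ verifiably in $\EA$, and an interpretation $g$ with the following properties, where $A^*$ stands for $g_{\vec T}(A)$.
\begin{enumerate}
	\item Every arithmetical sentence is $q_k^*$ for infinitely many $k$.
	\item $T_i$ has the same theorems as $V + \{A^* \mid A \text{ is a $q$-formula in } \Lambda_i\}$.
	\item For every formula $C$, if $V \vdash C^*$, then Prover wins $G(C, \vec H^s)$ for some $s$.
\end{enumerate}
\end{thm}
\begin{proof}
We describe a Turing machine which from time to time \textit{emits} a sentence for some $T_i$ or \textit{announces} a finite truth assignment.
An index of the machine determines $\vec T$ and $g$ as follows.
\begin{itemize}
	\item The axioms of $T_i$ are those of $V$, together with the sentences $\varphi \land \overline t = \overline t$ such that the machine emits $\varphi$ for $T_i$ within $t$ steps. This is an elementary presentation.
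	\item $g(q_0), g(q_1), \ldots$ is a fixed computable list of all arithmetical sentences, each occurring infinitely often.
	\item $g(p_k)$ is the $\Sigma_2$ sentence ``the machine makes a last announcement, and this announcement gives $p_k$ the value $1$''.
\end{itemize}
The sentence $A^*$ is computable from $A$ and the index.
By the recursion theorem, we may use the mapping $A \mapsto A^*$ in describing the machine.

\vspace{0.1in}
\textbf{Phase 1.}
At stage $s$, the machine emits $(H_i^s)^*$ for $T_i$, for each $i$.
It then checks whether $s$ codes a pair consisting of a formula $C$ and a $V$-proof of $C^*$, such that Builder wins $G(C, \vec H^s)$.
If so, it enters Phase~2 with this game.
If not, it goes to stage $s + 1$.

\vspace{0.1in}
\textbf{Phase 2.}
The machine keeps a position $(X, Y)$ of the game, starting with $(X_0, \varnothing)$, and it maintains the following invariant:
\[
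	\text{Builder, to move, wins from $(X, Y')$ for every $Y' \supseteq Y$ disjoint from $X$.} \tag{$\dagger$}
\]
The invariant holds at the start because Builder wins the game.
The machine performs two steps, beginning with (a).
\begin{enumerate}
	\item[(a)] Compute a winning move for Builder at $(X, Y)$.
	If the move adds an event $(i, \tau)$, put this event into $X$, emit $\neg \widehat\tau^{\,*}$ for $T_i$, and repeat (a).
	If the move is to stop with $\alpha$, announce $\alpha$ and go to (b).
	\item[(b)] Search for an open event $(i, \tau)$ such that $\neg \widehat\tau^{\,*}$ is provable from $V$ and the sentences emitted so far for $T_i$.
	If one is found, put it into $Y$ and return to (a).
\end{enumerate}
Step (a) preserves ($\dagger$) because the move is winning against every reply.
Step (b) preserves it because it only enlarges $Y$.

\begin{cl}
The machine never enters Phase~2.
\end{cl}
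\begin{proof}
Suppose that it does so at stage $s$, with the formula $C$.
There are only finitely many events, so the machine ends up in a search (b) that never terminates.
Let $(X, Y)$ be the final position and let $\alpha$ be the last announcement.
Then Builder wins by stopping at $(X, Y)$ with $\alpha$, whatever Prover replies.
Moreover,
\begin{equation}\label{final}
	T_i \vdash \neg \widehat\tau^{\,*} \iff (i, \tau) \in X \cup Y.
\end{equation}
Indeed, for events in $X_0$, the sentence $\neg \widehat\tau^{\,*}$ follows from $(H_i^s)^*$.
For the other events in $X$ it was emitted, and for events in $Y$ a proof was found.
The converse holds because the last search fails.

Since $V$ is $\Sigma_1$-sound, it has a model $M$ satisfying all true $\Pi_1$ sentences.
Each $\Sigma_1$ sentence has the same truth value in $M$ as in $\N$.
Define a type $\tau_M$ by
\[
	\tau_M(A) = 1 :\iff M \models A^* \qquad (A \in \Phi).
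\]
Then $M \models \widehat{\tau_M}^{*}$.
If $\alpha$ is announced at step $t$, then ``$\alpha$ is announced at step $t$ and nothing is announced later'' is a true $\Pi_1$ sentence, so it holds in $M$.
Hence $\tau_M$ extends $\alpha$.
For $\Box_i A \in \Phi$, by (\ref{taut}) and (\ref{final}),
\[
	\tau_M(\Box_i A) = 1 \iff T_i \vdash A^* \iff (i, \sigma) \in X \cup Y \text{ for every } \sigma \not\models A.
\]
Thus $\tau_M$ is the outcome of the game when Prover replies with the restriction of $\tau_M$ to the $q$-variables.

This outcome is a win for Builder.
Since $V \vdash C^*$, we have $\tau_M \models C$.
Therefore $(i, \tau_M) \in Y$ for some $i$, and $T_i$ refutes $\widehat{\tau_M}^{*}$ by (\ref{final}).

On the other hand, $(i, \tau_M) \notin X$, because $X$ and $Y$ are disjoint.
In particular $(i, \tau_M) \notin X_0$, that is, $\tau_M \models H_i^s$.
So $M$ satisfies all sentences emitted for $T_i$ in Phase~1.
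Each sentence emitted for $T_i$ in Phase~2 is $\neg \widehat\tau^{\,*}$ for some $\tau \neq \tau_M$, so $M$ satisfies it too.
Hence $M$ is a model of $T_i + \widehat{\tau_M}^{*}$, a contradiction.
\end{proof}

Clause 1 holds by definition, and Clause 2 follows from the claim.
For Clause 3, let $s$ code $C$ together with a $V$-proof of $C^*$.
The machine does not enter Phase~2 at stage $s$, so Builder does not win $G(C, \vec H^s)$.
\end{proof}

Notice that the claim concerns the actual run of the machine.
We do not need $V$ to verify anything about Phase~2.

\subsection{The classification theorems}

Let $\vec T$ and $*$ be as in Theorem~\ref{Constr}.
For a logic $L$, let
\[
	W_L := V + \{A^* \mid A \text{ is a $q$-formula in } L\}.
\]

\begin{lem}\label{Exact}
Let $L$ be a logic with the following property: if $A$ is a $q$-formula in $L$, $B$ is a $p$-formula, and Prover wins $G(A \to B, \vec H^s)$ for some $s$, then $B \in L$.
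Then $\PL_{\vec T}(W_L) = L$.
Moreover, for every $p$-formula $B$, we have $W_L \vdash B^*$ if and only if $B \in L$.
\end{lem}
\begin{proof}
Let $A \in L$ and let $f$ be any interpretation.
By Theorem~\ref{Constr}.1, $f_{\vec T}(A)$ is $(A')^*$ for a $q$-formula $A'$ obtained by renaming the variables of $A$.
Since $A' \in L$, we have $W_L \vdash f_{\vec T}(A)$.
Thus $L \subseteq \PL_{\vec T}(W_L)$.

Now let $B$ be a $p$-formula with $W_L \vdash B^*$.
Then $V \vdash (A \to B)^*$ for some $q$-formula $A \in L$.
By Theorem~\ref{Constr}.3 and the assumption, $B \in L$.
Every formula is a renaming of a $p$-formula, so $\PL_{\vec T}(W_L) \subseteq L$.
\end{proof}

Let $\vec V$ be the tuple given by Theorem~\ref{Constr} when every $\Lambda_i$ is empty.
Each of its members is a presentation of $V$.

\begin{thm}[Classification relative to metatheories]\label{Class1}
For any set $L$ of formulas, the following are equivalent:
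\begin{enumerate}
	\item $L = \PL_{\vec T}(W)$ for some theories $\vec T$ and some metatheory $W$.
	\item $L$ is a Rosser logic.
	\item $L$ is a logic, and Builder wins $G(A \to B)$ whenever $A$ is a $q$-formula in $L$ and $B$ is a $p$-formula not in $L$.
	\item $L = \PL_{\vec V}(W)$ for some metatheory $W \supseteq V$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$ is Proposition~\ref{RSound}.
$(2 \Rightarrow 3)$ is Corollary~\ref{Closure}.
$(3 \Rightarrow 4)$ is Lemma~\ref{Exact}, since every $H_i^s$ is $\top$.
$(4 \Rightarrow 1)$ is trivial.
\end{proof}

For $n = 1$, it follows that the Rosser logics are the logics in Beklemishev's list~\cite{Bek90}.
We turn to the case in which the theories serve as their own metatheories.

\begin{thm}[Classification of r.e.\ systems of logics]\label{Class2}
For any r.e.\ sets $L_0, \ldots, L_{n-1}$ of formulas, the following are equivalent:
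\begin{enumerate}
	\item There are theories $\vec T$ such that $L_j = \PL_{\vec T}(T_j)$ for all $j$.
	\item Each $L_j$ is a Rosser logic, and $A \in L_i$ implies $\Box_i A \in L_j$ for all $i, j$.
	\item There are extensions $\vec T$ of $V$ and a single interpretation $f$ such that, for all $j$,
	\[
		L_j = \PL_{\vec T}(T_j) = \{A \mid T_j \vdash f_{\vec T}(A)\}.
	\]
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$ follows from Fact~\ref{Sound} and Proposition~\ref{RSound}, and $(3 \Rightarrow 1)$ is trivial.

$(2 \Rightarrow 3)$: Apply Theorem~\ref{Constr} with $\Lambda_i = L_i$.
Then $T_j$ has the same theorems as $W_{L_j}$.
Since $H_i^s \in L_i$, we have $\Box_i H_i^s \in L_j$ for all $i$ and $s$.
By Corollary~\ref{Closure}, $L_j$ satisfies the assumption of Lemma~\ref{Exact}.
That lemma gives the required equalities, where $f$ is $g$ composed with a bijection from all variables onto the $p$-variables.
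\end{proof}

\begin{cor}[Classification of r.e.\ joint provability logics]\label{Joint}
An r.e.\ set of formulas is the joint provability logic of $n$ consistent theories if and only if it is a consistent normal Rosser logic.
In that case, the theories can be chosen to extend any given $\Sigma_1$-sound theory.
\end{cor}
\begin{proof}
Necessity follows from Fact~\ref{Sound} and Proposition~\ref{RSound}.
For sufficiency, let $L$ be such a logic and apply Theorem~\ref{Class2} with $L_j = L$ for all $j$.
The theories are consistent because $\bot \notin L$.
\end{proof}

The least normal Rosser logic containing an r.e.\ set is r.e.
Hence we also obtain a complete calculus for arithmetical consequence between modal principles.

\begin{cor}
For any r.e.\ set $\Gamma$ of formulas and any formula $B$, the following are equivalent:
\begin{enumerate}
	\item $B \in \PL_{\vec T}$ for all consistent theories $\vec T$ such that $\Gamma \subseteq \PL_{\vec T}$.
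	\item $B$ is derivable from $\CS_n$ and $\Gamma$ by Modus Ponens, substitution, necessitation, and the Rosser rule.
\end{enumerate}
\end{cor}

The game also decides which modal specifications can always be met by arithmetical sentences.

\begin{cor}
For any formula $C(\vec p, \vec q)$, the following are equivalent, and hence the first condition is decidable:
\begin{enumerate}
	\item For all theories $\vec T$ and all sentences $\vec\varphi$, there are sentences $\vec\psi$ such that $\EA$ proves the interpretation $C(\vec\varphi, \vec\psi)$ based on $\vec T$.
	\item Prover wins $G(C)$.
\end{enumerate}
\end{cor}
\begin{proof}
$(1 \Rightarrow 2)$: Take the tuple $\vec V$ and $\vec\varphi = \vec p^{\,*}$.
By Theorem~\ref{Constr}.1, after renaming the $q$-variables we may assume that $\vec\psi = \vec q^{\,*}$.
Then Theorem~\ref{Constr}.3 applies.

$(2 \Rightarrow 1)$: Take $\rho$ and $\theta$ from Theorem~\ref{Deriv}.
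By Proposition~\ref{RSound}.1, there is an $f$ with $f(\vec p) = \vec\varphi$ and $\EA \vdash f_{\vec T}(\boxdot \rho)$.
Put $\vec\psi := f_{\vec T}(\theta(\vec q))$.
\end{proof}

\section{The complexity of bimodal provability logics}\label{Sec_Comp}

In this section, $n = 2$.
We first apply the criterion to variable-free axioms.
We then prove that the criterion is undecidable, and finally we construct a joint provability logic that is not r.e.

\subsection{Variable-free axioms}

Smory\'nski~\cite{Smo85} proved that $\CS$ is a joint provability logic.
By Proposition~\ref{RSound}, it is therefore a Rosser logic.

\begin{prop}\label{Closed}
Let $L$ be a normal Rosser logic and let $\Gamma$ be a set of variable-free formulas.
Then $L \oplus \Gamma$ is a Rosser logic.
In particular, if $\Gamma$ is r.e.\ and $\CS \oplus \Gamma$ is consistent, then $\CS \oplus \Gamma$ is the joint provability logic of two consistent theories.
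\end{prop}
\begin{proof}
Suppose that $\boxdot \rho \to B \in L \oplus \Gamma$, where no $r_{kl}$ occurs in $B$.
Then $\boxdot \rho \to (\boxdot \gamma \to B) \in L$ for a conjunction $\gamma$ of finitely many elements of $\Gamma$.
By the Rosser rule, $\boxdot \gamma \to B \in L$, and so $B \in L \oplus \Gamma$.
The last assertion follows from Corollary~\ref{Joint}.
\end{proof}

\subsection{Undecidability of the criterion}

We use two known facts about the unimodal language.
For an intuitionistic formula $D$, let $\mathrm{Tr}(D)$ be obtained by replacing, from the inside out, each subformula $D'$ with $D' \land \Box D'$.

\begin{fact}[Shehtman~\cite{She78}; Kuznetsov and Muravitsky~\cite{KM86}]\label{Undec}
There is a formula $D_0$ such that the superintuitionistic logic $\mathbf{Int} + D_0$ is undecidable.
For all intuitionistic $D_0$ and $D$, we have $D \in \mathbf{Int} + D_0$ if and only if $\mathrm{Tr}(D) \in \GL \oplus \mathrm{Tr}(D_0)$.
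\end{fact}

\begin{fact}[Solovay's construction; cf.~\cite{AB05}]\label{Solovay}
If $A \notin \GL$, then there is an $h \geq 1$ such that, for every theory $T$, some interpretation $f$ satisfies $\EA \vdash f_T(\Box A \to \Box^h \bot)$.
\end{fact}

\begin{thm}\label{Undecidable}
It is undecidable, given a bimodal formula $F$, whether $\CS \oplus F$ is the joint provability logic of two consistent theories.
\end{thm}
\begin{proof}
Let $A$ be $\mathrm{Tr}(D_0)$ from Fact~\ref{Undec}, and let $\mathbf{M} := \GL \oplus A$.
Since $\GL$ is decidable, $A \notin \GL$.
Take $h$ as in Fact~\ref{Solovay}.
We have $\mathrm{Tr}(D) \in \mathbf{M}$ if and only if both $\mathrm{Tr}(D) \lor \Box^h \bot \in \mathbf{M}$ and $\mathrm{Tr}(D) \in \mathbf{M} \oplus \Box^h \bot$.
The logic $\mathbf{M} \oplus \Box^h \bot$ is decidable, being finitely axiomatized and locally tabular (see~\cite{CZ97}).
Hence membership in $\mathbf{M}$ is undecidable for formulas of the form
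\[
	B \equiv \mathrm{Tr}(D) \lor \Box^h \bot.
\]

Fix such a $B$, with variables among $p_1, \ldots, p_k$.
Each $p_m$ occurs in $B$ only within $p_m \land \Box p_m$.
Define the variable-free formulas
\[
	\xi :\equiv \Diamond_1^{k+1} \top,
	\qquad
	\pi_m :\equiv \Box_1 \neg (\Diamond_0 \top \land \Diamond_1^m \top \land \Box_1^{m+1} \bot) \quad (1 \leq m \leq k).
\]
For a unimodal formula $E$, let $E^\circ$ be obtained by reading $\Box(\cdot)$ as $\Box_0(\xi \to \cdot)$.
This translation sends theorems of $\GL$ to theorems of $\CS$.
Let $\gamma$ be the variable-free formula $B^\circ(\pi_1, \ldots, \pi_k)$, and put
\[
	L_B := \CS \oplus \bigl(\gamma \lor (A \land \Box A)^\circ\bigr).
\]
It suffices to show that $L_B$ is the joint provability logic of two consistent theories if and only if $B \in \mathbf{M}$.

\vspace{0.1in}
$(\Leftarrow)$:
If $B \in \mathbf{M}$, then $\GL$ proves that $B$ follows from finitely many substitution instances of $A \land \Box A$.
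Translating and substituting $\pi_m$ for $p_m$, we get $\gamma \in L_B$.
Thus $L_B = \CS \oplus \gamma$.
This logic is consistent, because $\gamma$ holds at a point without successors.
Now Proposition~\ref{Closed} applies.

\vspace{0.1in}
$(\Rightarrow)$:
Suppose that $L_B = \PL_{T_0, T_1}$.
The interpretation of $\Box_0(\xi \to \cdot)$ is, provably in $\EA$, the provability predicate of $T_0$ extended by the interpretation of $\xi$.
By Fact~\ref{Solovay} for this theory, $\EA$ proves $(\Box A)^\circ \to (\Box^h \bot)^\circ$ under some interpretation.
Since $(\Box^h \bot)^\circ$ implies $\gamma$, the axiom of $L_B$ shows that $T_0$ and $T_1$ both prove the interpretation of $\gamma$.
So $\gamma \in L_B$.
The following claim completes the proof.

\begin{cl}
If $B \notin \mathbf{M}$, then $\gamma \notin L_B$.
\end{cl}
\begin{proof}
There is a transitive general frame $(Z, R, \mathcal{P})$ for $\mathbf{M}$ with an admissible valuation refuting $B$ at some point $z$.
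Let $U_m$ be the truth set of $p_m \land \Box p_m$.
It is admissible and upward closed under $R$.
Giving $p_m$ the value $U_m$ does not change the truth set of $B$.

Add new points $a_0, \ldots, a_k$ and $b_1, \ldots, b_k$, and put
\begin{align*}
	R_0 := {} & R \cup \{(x, a_0) \mid x \in Z \cup \{b_1, \ldots, b_k\}\}, \\
	R_1 := {} & \{(a_m, a_l), (b_m, a_l) \mid l < m \leq k\} \cup \{(x, a_l) \mid x \in Z,\ l \leq k\} \\
	& \cup \{(x, b_m) \mid x \in Z \setminus U_m,\ 1 \leq m \leq k\}.
\end{align*}
Call a set $S$ admissible if $S \cap Z \in \mathcal{P}$.
Within $Z$, the set $\Box_0 S$ is $\Box(S \cap Z)$ if $a_0 \in S$ and is empty otherwise.
Within $Z$, the set $\Box_1 S$ is empty, or $Z$, or an intersection of some of the $U_m$.
So we have a general frame.

Inspection shows that $x R_j y R_i w$ implies $x R_i w$; for $w = b_m$ and $x, y \in Z$, this uses the upward closure of $U_m$.
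L\"ob's axiom for $\Box_1$ holds everywhere, and that for $\Box_0$ holds outside $Z$, because the relevant chains have bounded length.
If $\Box_0(\Box_0 S \to S)$ holds at a point of $Z$, then $a_0 \in S$, so $\Box_0 S$ holds there by L\"ob's axiom in $(Z, R, \mathcal{P})$.
Thus the frame validates $\CS$.

The formula $\xi$ is true exactly on $Z$, so on $Z$ the translated box is the box of $R$.
Among the new points, $\Diamond_0 \top \land \Diamond_1^m \top \land \Box_1^{m+1} \bot$ is true only at $b_m$.
Hence $\pi_m$ defines $U_m$ on $Z$.
It follows that $(A \land \Box A)^\circ$ is valid on $Z$ and that $\gamma$ is false at $z$.
Outside $Z$, the formula $(\Box \bot)^\circ$ is true, and so is $\gamma$.
Therefore the frame validates $L_B$ and refutes $\gamma$.
\end{proof}
This proves the theorem.
\end{proof}

\subsection{A joint provability logic that is not recursively enumerable}

By its definition, every joint provability logic is a $\Pi_2$ set.
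This bound is attained, so the assumption of enumerability in Corollary~\ref{Joint} is a real restriction.

\begin{prop}\label{Pi2}
There is a sound theory $U \supseteq \PA$ such that $\PL_{\PA, U}$ is $\Pi_2$-complete.
\end{prop}
\begin{proof}
Let $I_0, I_1, \ldots$ be a standard list of the r.e.\ sets, and let $\varphi_0, \varphi_1, \ldots$ be a computable list of all sentences.
Let $\chi_m$ be $\Box_1^{m+1} \bot \land \neg \Box_1^m \bot$.
By the recursion theorem, there is a presentation of a theory
\[
	U = \PA + \{\chi_m^* \to (\PR_{\PA}(\gn{\varphi_k}) \to \varphi_k) \mid m \in \N,\ k < |I_m|\},
\]
where $\chi_m^*$ is the interpretation of $\chi_m$ based on $(\PA, U)$.
This theory is sound.
We show that
\[
	\Box_1 \bigl(\chi_m \to (\Box_0 p \to p)\bigr) \in \PL_{\PA, U} \iff I_m \text{ is infinite}.
\]

The implication $(\Leftarrow)$ follows from $\Sigma_1$-completeness.
Suppose that $I_m$ is finite.
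The $\chi_m^*$ are provably pairwise incompatible, so $U + \chi_m^*$ is equivalent to $\PA + \psi$ for a single sentence $\psi$.
It is consistent, since otherwise L\"ob's theorem would give a $U$-proof of the interpretation of $\Box_1^m \bot$, contradicting soundness.
If the displayed formula were in $\PL_{\PA, U}$, then soundness of $\PA$ would give $\PA + \psi \vdash \PR_{\PA}(\gn{\neg \psi}) \to \neg \psi$.
Then $\PA$ alone would prove this implication, and $\PA \vdash \neg \psi$ by L\"ob's theorem.
This is a contradiction.
\end{proof}

\section{Concluding remarks}

We have characterized the provability logics of finitely many r.e.\ theories by a condition stated entirely in the modal language.
Relative to arbitrary metatheories, they are the Rosser logics (Theorem~\ref{Class1}).
The r.e.\ joint provability logics of consistent theories are the consistent normal r.e.\ Rosser logics (Corollary~\ref{Joint}).
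Neither class depends on the $\Sigma_1$-sound theory that the theories are required to extend.
To prove that an axiomatized normal logic is a provability logic, it now suffices to show that one rule is admissible in it.
In general, this admissibility is undecidable (Theorem~\ref{Undecidable}).

The result also applies to the semantics of~\cite{IKO22}, in which $\Box$ is read as $\Box_0$ and $A \rhd B$ as $\Box_0(A \to \Diamond_1 B)$.
When both provability predicates are ordinary ones and the metatheory is arbitrary, the logics obtained are exactly the preimages of the Rosser logics under this translation.

Two refinements are not settled by our proofs.
Theorem~\ref{Class1} covers logics of any complexity, but it does not say when the metatheory can be taken to be the common part of the two theories.
Corollary~\ref{Joint} answers this for r.e.\ logics, and Proposition~\ref{Pi2} shows that there are other cases.

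\begin{prob}
Which normal Rosser logics that are $\Pi_2$ but not r.e.\ are joint provability logics?
\end{prob}

The theories $\vec V$ in Theorem~\ref{Class1} are sound if $V$ is.
Those in Corollary~\ref{Joint} need not be, and they cannot be if, for example, the logic contains $\Box_0 \bot$.

\begin{prob}
Which r.e.\ normal Rosser logics are joint provability logics of $\Sigma_1$-sound theories?
\end{prob}

\end{document}
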